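\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\divg}{\operatorname{div}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Poi}{\operatorname{Poisson}}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\ue}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{\textbf{Near-Linear-Time Inference in a Field-Coupled XY Model without Graph Sparsification}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
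We give an inference algorithm for the ferromagnetic field-coupled XY model that works on every
interaction graph and at every temperature. If the total coupling and field at each site are
bounded above and the fields are bounded below, it samples the Gibbs distribution in time
near-linear in the size of the graph. The dependence on both bounds is polynomial. Earlier
guarantees of comparable speed required a nearly loop-free graph or high temperature, while the
known all-temperature algorithm relies on approximating a permanent. Our sampler alternates between
spins and directed integer currents, and its analysis recolours short trails in two independent
current configurations. For complete correlation graphs with fixed inverse temperature and field
bounds, all $N$ equilibrium scores are obtained to accuracy $\eps$ in time
$\widetilde O(N^4+N^3\eps^{-2})$. The softmax portfolios of Chowdhry and Rao can therefore be
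computed with guaranteed error for the full model. The results are analytical, and no numerical
experiments are reported.
\end{abstract}

\section{Introduction}

A character expansion turns the classical XY model into a sum over integer currents, which can be
contracted in linear time on a path. Chowdhry and Rao \cite{CR} use this to score financial assets.
Correlations supply the couplings, return signals supply the fields, and a softmax of the
magnetisations gives a long-only portfolio. Because contraction is exponential in treewidth, they
replace the correlation graph by a path. This path keeps $8.8$--$11.1\%$ of the total absolute
correlation in their data, and they note that no bound is known for the resulting error. Their
current cutoff is checked numerically. Here we compute the scores of the original model, with a
proved bound on the total error.

Figure~\ref{fig:workflow} shows the calculation. A Markov chain takes the place of the
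contraction, and loops in the graph are no obstacle to it.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[box/.style={draw,rounded corners=2pt,align=center,text width=2.6cm,
  minimum height=1cm,font=\scriptsize},>=stealth]
\node[box] (a) at (0,0) {Couplings and fields\\on the full graph};
\node[box] (b) at (3.8,0) {XY spins};
\node[box] (c) at (7.6,0) {Directed currents,\\births and deaths};
\node[box] (d) at (3.8,-1.6) {Cosine scores};
\node[box] (e) at (7.6,-1.6) {Softmax weights\\with error bounds};
\draw[->] (a)--(b);
\draw[->] (b) to[bend left=10] (c);
\draw[->] (c) to[bend left=10] (b);
\draw[->] (b)--(d); \draw[->] (d)--(e);
\end{tikzpicture}
\caption{From model coefficients to portfolios. The passage between spins and currents is exact
in both directions.}
\label{fig:workflow}
\end{figure}

Let the graph have $N$ sites and edge set $E$. Let $\Delta\ge1$ bound
$\beta(h_i+\sum_jJ_{ij})$ from above, and let $b\in(0,1]$ bound $\beta h_i$ from below.
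Theorem~\ref{thm:linear} produces a sample within total variation distance $\eps$ of the Gibbs law
in expected time
\begin{equation}
 O(|E|)+N\cdot\operatorname{poly}\bigl(\Delta,\,1/b,\,\log(N/\eps)\bigr).
 \label{eq:headline}
\end{equation}
No condition is placed on the temperature or on the topology of the graph. For dense graphs, where
$\Delta$ grows with $N$, Theorem~\ref{thm:dense} estimates all scores to accuracy $\eps$ in time
$\widetilde O(N\Delta^2b^{-3}(N+\eps^{-2}))$.

The closest earlier work is by Miao \cite{Miao}. For the zero-field XY model with maximum degree
at least eight, he gives an almost-linear sampler up to the robust phase-transition threshold of
the regular tree. This extends the high-temperature range covered by the log-Sobolev inequality of
Bauerschmidt and Bodineau \cite{BB}. He also proves polynomial-time counting and sampling at every
temperature by a reduction to a permanent, and nonnegative fields reduce to this case through a
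ghost vertex. Polynomial-time tractability is therefore already known. However, his matrix has a
block for every site, and the fastest permanent scheme known to us is cubic in the order of the
matrix \cite{CGVY}. To our knowledge, \eqref{eq:headline} is the first near-linear bound for the XY
model that holds on general graphs at all temperatures. For Ising spins in a field, such a bound is
due to Chen and Zhang \cite{CZ}.

The proof draws on several established ideas. Recolouring paths in two configurations goes back to
Jerrum and Sinclair \cite{JS89,JS93} and was formalised as windability by McQuillan \cite{McQ}. Its
XY form is the loop switching of van Engelenburg and Lis \cite{vEL}. Feng, Guo and Zhang \cite{FGZ}
use two replicas to bound covariances in the random-cluster model. Our entropy argument follows the
local-to-global method that Chen, Feng, Ju, Miao, Yin and Zhang developed for matchings
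\cite{CFJMYZ}.

The new difficulty is that XY currents are unbounded and that conditioning on them creates
charges. We control the charges with a maximum principle, and show that the fields keep the
recoloured trails short under this conditioning. We then use the passage through the compact spin
space to keep the currents small before the chain has reached equilibrium.

Sections~\ref{sec:model} and~\ref{sec:currents} define the model and the sampler.
Section~\ref{sec:replicas} studies two replicas, and Section~\ref{sec:relax} derives entropy and
variance inequalities from them. Section~\ref{sec:weights} transfers score errors to portfolios,
and Section~\ref{sec:results} proves the running-time bounds. Sections~\ref{sec:discussion}
and~\ref{sec:conclusion} discuss their scope and conclude. The spin--current coupling is
constructed in Appendix~\ref{app:coupling}.

\section{Financial inputs and the field-coupled XY model}
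\label{sec:model}

\subsection{Gibbs distribution and scores}
Let $(V,E)$ be a simple graph with $N\ge2$ vertices and couplings $J_{uv}>0$ on its edges. The
Gibbs law $p$ has density proportional to $e^{-\beta H}$, where
\[
 H(\theta)=-\sum_{uv\in E}J_{uv}\cos(\theta_u-\theta_v)-\sum_{v\in V}h_v\cos\theta_v ,
\]
and the scores are $m_v=\langle\cos\theta_v\rangle$. In \cite{CR}, $J_{uv}$ is a sample
correlation and $h_v$ is a mean return divided by a volatility. All correlations reported there
are positive. We assume $h_v>0$ until Section~\ref{sec:signed}.

\subsection{Scales and conventions}
Write $t_{uv}=\beta J_{uv}/2$ and $b_v=\beta h_v$. Fix $\Delta\ge1$ and $0<b\le1$ such that
\begin{equation}
 b\le b_v,\qquad b_v+2\sum_ut_{uv}\le\Delta\qquad(v\in V).
 \label{eq:scales}
\end{equation}
For an accuracy $0<\eps\le1/2$ and a large absolute constant $C_0$, set
\[
 \lambda=\log\frac{N\Delta}{b\eps},\qquad \Lambda=\lceil C_0\lambda\rceil,\qquad
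 L=\lceil6\Delta\rceil+\Lambda,\qquad R=\frac{6L}{b}.
\]
A quantity is \emph{negligible} if it is at most $Ce^{C\lambda-c\Lambda}$, for absolute constants
$c,C>0$ that do not depend on $C_0$. This property survives square roots and multiplication by a
fixed polynomial in $N$, $R$ and $1/\eps$. We choose $C_0$ last, so that each of the finitely many
negligible terms below is as small as required. The notation $\widetilde O$ hides powers of
$\lambda$, and $(x)_j$ is a falling factorial.

As in \cite{Miao}, we count real-arithmetic operations. Elementary and Bessel functions, and
uniform, Poisson and beta variates, have unit cost. We use the Chernoff bound
$\Pr(\Poi(y)\ge x)\le e^{2y-x}$ and the inequalities
\begin{equation}
 I_{j+1}(x)\le I_j(x)\le\Bigl(1+\frac{2(j+1)}{x}\Bigr)I_{j+1}(x)\qquad(j\ge0,\ x>0).
 \label{eq:bessel}
\end{equation}
The first is classical. The second follows from it and from $I_j-I_{j+2}=2(j+1)I_{j+1}/x$.

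\section{Integer-current representation and the sampler}
\label{sec:currents}

\subsection{Directed currents}
A \emph{current} $A$ places $A_a\ge0$ arrows on each directed edge $a=(u,v)$, and $t_a=t_{uv}$.
Let $|A|$ be the number of arrows. At a vertex $v$, let $\deg_vA$ be the number of incident
arrows and $(\divg A)_v$ the number leaving minus the number entering. Put
\[
 \omega(A)=\prod_a\frac{t_a^{A_a}}{A_a!},\qquad \cI(d)=\prod_vI_{d_v}(b_v).
\]
Expand both exponentials in $e^{2t\cos x}=\exp(te^{ix})\exp(te^{-ix})$ and integrate over the
angles. For a \emph{charge} $q\in\mathbb Z^V$ this gives
\begin{equation}
 Z(q):=\int e^{iq\cdot\theta-\beta H(\theta)}\prod_v\frac{d\theta_v}{2\pi}
 =\sum_A\omega(A)\,\cI(q+\divg A).
 \label{eq:Z}
\end{equation}
Hence $0<Z(q)=Z(-q)\le Z(0)$. Let $\mu_q$ be the probability law proportional to the summand, and
write $\mu=\mu_0$. If we condition $\mu$ on the arrows $\eta$ on some of the edges, the remaining
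arrows have law $\mu_q$ on the remaining edges, with $q=\divg\eta$.

\subsection{Passage between spins and currents}
\begin{lemma}\label{lem:coupling}
There is a joint law of $(\theta,A)$ with marginals $p$ and $\mu$. After $O(N+|E|)$ preprocessing,
$A$ given $\theta$ can be sampled in expected time $O(N\Delta)$, and $\theta$ given $A$ in expected
time $O(N\Delta+|A|)$. Given any $\theta$, the variables $\deg_vA$, $|A|$ and $|(\divg A)_v|$ are
stochastically dominated by Poisson variables with means $2\Delta$, $N\Delta$ and $2b_v$,
respectively.
\end{lemma}
The proof is in Appendix~\ref{app:coupling}. The domination holds for \emph{every} $\theta$, so it
is available far from equilibrium.

\subsection{Birth--death dynamics}
Let $\cG=\{A:\max_v\deg_vA\le L\}$. Whenever $A+a\in\cG$, put
$r=\cI(\divg(A+a))/\cI(\divg A)$ and allow the transitions
\[
 A\to A+a\ \text{ at rate }t_a\min\{1,r\},\qquad
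 A+a\to A\ \text{ at rate }(A_a+1)\min\{1,1/r\}.
\]
States outside $\cG$ do not move. Since $(A_a+1)\omega(A+a)=t_a\omega(A)$, this process is
reversible for $\mu$, so the cap $L$ does not bias the stationary law. Births are proposed at total
rate $\sum_at_a\le N\Delta/2$ using an alias table, and each arrow is proposed for deletion at rate
one. The ratio $r$ involves only two vertices. One unit of time therefore costs $O(NL)$ operations
in expectation.

Define
\[
 \cE_q(f)=\frac1{Z(q)}\sum_{A,a}\omega(A)t_a
 \min\bigl\{\cI(q+\divg A),\cI(q+\divg(A+a))\bigr\}\bigl(f(A+a)-f(A)\bigr)^2 .
\]
The Dirichlet form $\cE_\cG$ of the process consists of the terms of $\cE_0$ with $A+a\in\cG$.
Every omitted term has $\max_v\deg_vA\ge L$, and its coefficient is at most $\mu(A)t_a$.

A \emph{round of length $T$} starts from $\theta$, draws $A$ given $\theta$, runs the process for
time $T$, and draws a new $\theta$ given the final current. Every round preserves $p$.

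\section{Geometry of two current replicas}
\label{sec:replicas}

This section applies to any charge $q$, any subset of the edges, and any couplings no larger than
the given ones. Let $X$ (red) and $X'$ (blue) be independent with law $\mu_q$. Their
\emph{overlay} is $O=X+X'$. We label the parallel arrows of $O$. By the binomial theorem, summing
over $(X,X')$ with weight $\omega(X)\omega(X')$ is the same as summing over $O$ and all colourings
of its arrows with weight $\omega(O)$.

\subsection{Pairings at a vertex}
A \emph{stub} is an end of an arrow. For the moment, let stubs be coloured individually. At a
vertex $v$ with $n$ stubs, let $d$ be $q_v$ plus the number of outgoing red stubs minus the number
of incoming red stubs. Define $d'$ in the same way for blue. The sum $s=d+d'$ does not depend on
the colouring.

Call blue outgoing and red incoming stubs \emph{exits}, and the others \emph{entries}. If there
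are $P$ entries and $Q$ exits, then $Q-P=d'-d$. A \emph{pairing} $\pi_v$ is a partial matching of
the stubs at $v$. It is \emph{compatible} with the colouring if each pair consists of an entry and
an exit. If $\pi_v$ leaves $z$ stubs unmatched, set
\begin{equation}
 W_v(\pi_v)=\sum_{\substack{g\ge\max\{z,|s|\}\\ g\equiv n\ (\mathrm{mod}\ 2)}}
 \frac{(b_v/2)^g}{\bigl(\frac{g-z}2\bigr)!\,\bigl(\frac{g+n}2\bigr)!}\binom{g}{\frac{g+s}2}.
 \label{eq:W}
\end{equation}
This weight does not depend on the colouring.

\begin{lemma}\label{lem:local}
\textup{(a)} For every colouring, the weights of the compatible pairings sum to
$I_d(b_v)I_{d'}(b_v)$.

\textup{(b)} If $\pi_v^*$ is obtained from $\pi_v$ by deleting one pair, then
$W_v(\pi_v)\le(1+2n/b^2)W_v(\pi_v^*)$.

\textup{(c)} Draw a compatible pairing with probability proportional to $W_v$. It contains $j$
prescribed disjoint entry--exit pairs with probability at most
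\[
 \frac1{(Q)_j}\exp\Bigl(-\frac{\kappa j}{n+1}\Bigr),\qquad
 \kappa=\Bigl(1+\frac{4(|d|+1)}{b_v^2}\Bigr)^{-1}.
\]
\end{lemma}

\begin{proof}
(a) The product $I_d(b_v)I_{d'}(b_v)$ is the coefficient of $x^dy^{d'}$ in
$\exp[\frac{b_v}2(x+x^{-1}+y+y^{-1})]$. There are $\binom g{(g+s)/2}\binom g{(g+d'-d)/2}$ walks of
$g$ steps from the origin to $(d,d')$ on the square lattice. With $k=(g+n)/2$, it follows that
\begin{equation}
 I_d(b_v)I_{d'}(b_v)=\sum_{\substack{g\ge|d|+|d'|\\ g\equiv n\ (\mathrm{mod}\ 2)}}
 \frac{(b_v/2)^g}{(k-P)!\,(k-Q)!}\binom g{\frac{g+s}2}.
 \label{eq:product}
\end{equation}
Draw $g$ with probability proportional to its summand. Add $k-P$ dummy entries and $k-Q$ dummy
exits, choose a uniform bijection from entries to exits, and keep the pairs that contain no dummy.
Given $g$, a compatible pairing with $z$ unmatched stubs has probability
\[
 \frac{(k-P)!\,(k-Q)!}{((g-z)/2)!\;k!}
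\]
if $g\ge z$, and zero otherwise. Its total probability is thus $W_v(\pi_v)/(I_dI_{d'})$.

(b) Deleting a pair replaces $z$ by $z+2\le n$. This does not decrease any term of \eqref{eq:W}
with $g\ge z+2$. The term $g=z$, if present, is at most $2n/b_v^2$ times the term $g=z+2$ of
$W_v(\pi_v^*)$. Indeed, the binomial coefficient at least doubles, and $(z+n)/2+1\le n$.

(c) In the construction of (a), the probability given $g$ is $1/(k)_j$. Always $k\ge Q$, and
$k\ge Q+1$ unless $g$ takes its least value. The second term of the power series
\eqref{eq:product} is at least $b_v^2/(4(|d|+1))$ times the first, so $\Pr(k\ge Q+1)\ge\kappa$.
Since $(Q)_j/(Q+1)_j=1-j/(Q+1)$, the probability is at most $(1-\kappa j/(Q+1))/(Q)_j$.
\end{proof}

\subsection{Components and their recolouring}
Given $(X,X')$, draw the pairings $\pi=(\pi_v)$ independently as in Lemma~\ref{lem:local}(c). A
triple consisting of $O$, $\pi$ and a compatible colouring of the arrows then has probability
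\begin{equation}
 Z(q)^{-2}\,\omega(O)\prod_vW_v(\pi_v).
 \label{eq:joint}
\end{equation}
The pairings link the arrows into paths and cycles, which we call \emph{components}. Traverse each
arrow from its exit to its entry, that is, blue arrows forwards and red arrows backwards. A
colouring is compatible exactly when this makes every component a directed trail. Each component
thus has two compatible colourings. By \eqref{eq:joint}, these are chosen independently and
uniformly given $(O,\pi)$.

Let $X^{\cC}$ be the red current after the colours are exchanged on a set $\cC$ of components, and
write $X^c$ for $X^{\{c\}}$. If $\cC$ is determined by $(O,\pi)$, then
\begin{equation}
 \E\bigl[(f(X^{\cC})-f(X))^2\mid O,\pi\bigr]\le
 \sum_{c\in\cC}\E\bigl[(f(X^c)-f(X))^2\mid O,\pi\bigr].
 \label{eq:cube}
\end{equation}
This is the Efron--Stein inequality on the cube of colourings. In the Fourier--Walsh basis it
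reduces to $\one\{|S\cap\cC|\text{ is odd}\}\le|S\cap\cC|$.

\subsection{A maximum principle for charges}
Write $\ue_v$ for the unit charge at $v$.

\begin{lemma}\label{lem:charge}
For all $q$ and $v$, we have $Z(q\pm\ue_v)\le2b^{-1}(\|q\|_\infty+\Delta)Z(q)$. In particular,
$Z(q\pm\ue_v)\le RZ(q)$ whenever $\|q\|_\infty\le2L$.
\end{lemma}

\begin{proof}
Put $\ue_0=0$. We first show that, for $u\in V$ and $v\in(V\setminus\{u\})\cup\{0\}$,
\begin{equation}
 Z(q+\ue_u)\,Z(q-\ue_u+\ue_v)\le2\,Z(q)\,Z(q+\ue_v).
 \label{eq:switch}
\end{equation}
Give both replicas the charge $q-\ue_u$. Attach two loose outgoing red stubs at $u$ and, if
$v\ne0$, one loose outgoing blue stub at $v$. By Lemma~\ref{lem:local}(a), the left side of
\eqref{eq:switch} is the total weight $\omega(O)\prod W$ of all compatible configurations.

Both red loose stubs are entries, so they start distinct trails. At most one of these trails ends
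at the blue loose stub. Exchanging the colours on a trail that does not end there turns its loose
stub blue and leaves the other loose stubs unchanged. For each of the two red stubs, this is a
weight-preserving injection into a family of total weight $Z(q)Z(q+\ue_v)$. This proves
\eqref{eq:switch}.

Now choose $u$ to maximise $Z(q+\ue_u)$. We may assume that $Z(q+\ue_u)\ge Z(q)$. Then
\eqref{eq:switch} gives $Z(q-\ue_u+\ue_v)\le2Z(q)$ for all $v\ne u$, including $v=0$. The
$\theta_u$-derivative of the integrand in \eqref{eq:Z} integrates to zero, so
\begin{align*}
 \frac{b_u}2Z(q+\ue_u)
 &=-q_uZ(q)+\frac{b_u}2Z(q-\ue_u)+\sum_vt_{uv}\bigl[Z(q-\ue_u+\ue_v)-Z(q+\ue_u-\ue_v)\bigr]\\
 &\le(|q_u|+\Delta)Z(q).
\end{align*}
The bound for $q-\ue_v$ follows from $Z(-q)=Z(q)$.
\end{proof}

\subsection{Length of the components}
Fix an integer $n\ge1$ and a number $D\ge1/b$, and put $\ell=\lceil10Dn\Lambda/b\rceil$. Call $X$
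\emph{$D$-mild} if $d=q+\divg X$ satisfies $|d_v|+1\le Db_v$ for all $v$. Let $\cB$ be the event
that $\max_v\deg_vO\le n$ and that every component $c$ has $|c|\le\ell$ arrows. This event depends
only on $(O,\pi)$.

\begin{lemma}\label{lem:length}
If $X$ is $D$-mild and $\max_v\deg_vO\le n$, then $\Pr(\cB^c\mid X,X')\le Nne^{-\Lambda}$.
\end{lemma}

\begin{proof}
Mildness gives $\kappa\ge b/(5D)$ at every vertex. Consider a directed trail of $\ell+1$ distinct
arrows that needs $j_v$ pairs at $v$, so that $\sum_vj_v=\ell$. By Lemma~\ref{lem:local}(c), all
these pairs are present with probability at most $e^{-\Lambda}\prod_v1/(Q_v)_{j_v}$. The last
product is the probability that the trail is followed by a walk which, at each visit to a vertex,
picks uniformly among the exits it has not picked before. These products sum to at most one over
trails with a given first arrow. There are at most $Nn$ first arrows.
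\end{proof}

\subsection{Recolouring one arrow at a time}
\begin{lemma}\label{lem:cost}
Let $\rho=\max_vZ(q-\ue_v)/Z(q)$. For every function $f$,
\[
 \E\Bigl[\one_{\cB}\,\one\{X\text{ is $D$-mild}\}\sum_c\bigl(f(X^c)-f(X)\bigr)^2\Bigr]
 \le12D\rho\,\ell\,\cE_q(f).
\]
\end{lemma}

\begin{proof}
Recolour the arrows of $c$ in the order of traversal. Each step adds or removes one red arrow. If
$c$ is a path, Cauchy--Schwarz bounds $(f(X^c)-f(X))^2$ by $\ell$ times the sum of the squared
increments of $f$. If $c$ is a cycle, we also average over its $|c|$ starting pairs. The bound is
then the sum of the squared increments over all starting pairs and steps, with no factor $\ell$.

Consider the step that recolours an arrow $\alpha$ on the directed edge $a=(u,v)$. Let $A$ and
$A'$ be the red and blue currents at that moment, without $\alpha$. The squared increment is
$(f(A+a)-f(A))^2$. Stop halfway, after recolouring only the first stub of $\alpha$ in the direction
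of traversal. In either direction, the stub at $u$ is now red and the stub at $v$ is blue. The two
divergence vectors are therefore
\[
 q+\divg A+\ue_u\qquad\text{and}\qquad q+\divg A'-\ue_v .
\]

Let $\pi^*=\pi$ for a path. For a cycle, let $\pi^*$ be $\pi$ with the starting pair deleted. In
each pair of $\pi^*$, either both stubs or neither have been recoloured, so $\pi^*$ is compatible
with the halfway colouring. For a cycle, Lemma~\ref{lem:local}(b) shows that the deletion costs a
factor of at most $1+2n/b^2\le\ell$. In both cases the term thus has coefficient at most
$\ell\,Z(q)^{-2}\omega(O)\prod W(\pi^*)$.

Fix the type (path or cycle) and the direction of traversal of $\alpha$. Then $O$, $\alpha$, the
halfway colouring and $\pi^*$ determine the original term. Indeed, $c$ is the component of
$\alpha$ in $\pi^*$, closed up in the cycle case, and the recoloured stubs are those preceding the
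midpoint of $\alpha$. Sum over $\pi^*$ by Lemma~\ref{lem:local}(a), and over $\alpha$ using
$O_a\omega(O)=t_a\omega(O-a)$. The expectation is at most
\[
 \frac{4\ell}{Z(q)^2}\sum_{(A,a)}\omega(A)t_a\,\cI(q+\divg A+\ue_u)\bigl(f(A+a)-f(A)\bigr)^2
 \sum_{A'}\omega(A')\,\cI(q+\divg A'-\ue_v),
\]
where $(A,a)$ ranges over the steps that arise from a mild $X$. The inner sum is at most
$\rho Z(q)$.

Finally, let $d=q+\divg X$ and let $x$ be the vertex at which the trail starts. Telescoping along
the trail gives $q+\divg A+\ue_u=d+\ue_x$. The vectors $q+\divg A$ and $q+\divg(A+a)$ are then
$d+\ue_x-\ue_u$ and $d+\ue_x-\ue_v$. All three vectors are within one of $d$ in each coordinate.
By \eqref{eq:bessel} and mildness, $\cI(d+\ue_x)$ is at most $1+2D\le3D$ times the minimum in the
definition of $\cE_q$.
\end{proof}

\section{Relaxation of entropy and variance}
\label{sec:relax}

\subsection{Entropy}
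Write $\Ent(F)=\E[F\log F]-\E F\log\E F$, and put $t_*=\eps/(8N^2)$.

\begin{proposition}\label{prop:entropy}
Suppose that $t_{uv}\ge t_*$ on every edge. If $f\ge0$ vanishes outside $\cG$ and
$\E_\mu f^2\le1$, then
\[
 \Ent_\mu(f^2)\le C_{\rm ent}\,\cE_0(f)+\delta,
\]
where $C_{\rm ent}=O(R^{15})$ and $\delta$ is negligible.
\end{proposition}

\begin{proof}
Reveal the edges in a uniformly random order. Let $\eta$ be the revealed current and
$q=\divg\eta$. Call the other edges \emph{free}, and regard $f$ as a function of the arrows on
them. For a free edge $uv$, let $F_{uv}$ be the $\mu_q$-expectation of $f^2$ given the two arrow
counts on $uv$. The chain rule for entropy gives
\begin{equation}
 \Ent_\mu(f^2)=\sum_{k=1}^{|E|}\frac1k\,
 \E_{k}\sum_{uv\text{ free}}\Ent_{\mu_q}(F_{uv}),
 \label{eq:chain}
\end{equation}
where $\E_k$ averages over the stage at which $k$ edges are free. Only $\eta\in\cG$ contributes, so
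we may assume $\|q\|_\infty\le L$.

\emph{Step 1: a single edge.} The function $F_{uv}$ vanishes unless the counts $j_+,j_-$ on $uv$
satisfy $j_++j_-\le L$. Let $\widehat Z$ denote the partition function without this edge. The
probability of such counts is
\[
 \frac{t_{uv}^{\,j_++j_-}}{j_+!\,j_-!}\,
 \frac{\widehat Z(q+(j_+-j_-)(\ue_u-\ue_v))}{Z(q)}
 \ \ge\ \Bigl(\frac{t_*}{LR^2}\Bigr)^{L}e^{-\Delta R^2}=:p_* .
\]
Here Lemma~\ref{lem:charge} is used twice. Each of at most $2L$ unit changes of charge reduces
$\widehat Z$ by at most a factor $R$. Also $\partial\log Z(q)/\partial t_{uv}\le2R^2$ as the
coupling is raised from zero, so $Z(q)\le e^{\Delta R^2}\widehat Z(q)$. Note that
$\log(1/p_*)=O(R^3)$.

For $x\ge0$ we have $x\log x-x+1\le(5+4\log_+x)(\sqrt x-1)^2$. For $x\le4$ this follows from
$\log\sqrt x\le\sqrt x-1$, and for $x\ge4$ from $x\le4(\sqrt x-1)^2$. Apply it to
$F_{uv}/\E F_{uv}\le1/p_*$, and use $\E(\sqrt F-\sqrt{\E F})^2\le2\Var\sqrt F$. This gives
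\begin{equation}
 \Ent(F_{uv})\le O(R^3)\,\E\Bigl(\sqrt{F_{uv}(X)}-\sqrt{F_{uv}(X')}\Bigr)^2 .
 \label{eq:oneedge}
\end{equation}

\emph{Step 2: components.} Let $\cC$ be the set of components that use the edge $uv$. Recolouring
$\cC$ preserves the law \eqref{eq:joint} and exchanges the red and blue counts on $uv$. Condition
on these counts. The $L^2$ norms of $f(X)$ and $f(X^\cC)$ are then $\sqrt{F_{uv}(X)}$ and
$\sqrt{F_{uv}(X')}$. By the triangle inequality, the expectation in \eqref{eq:oneedge} is at most
$\E(f(X^\cC)-f(X))^2$. A component $c$ uses at most $|c|$ edges, so \eqref{eq:cube} gives
\begin{equation}
 \sum_{uv\text{ free}}\Ent(F_{uv})\le O(R^3)\,\E\sum_c|c|\bigl(f(X^c)-f(X)\bigr)^2 .
 \label{eq:sumedges}
\end{equation}

\emph{Step 3: short components.} Take $D=R$ and $n=2L+\lceil3\Delta R^2\rceil$, so that
$\ell=O(R^5)$. If $f(X)\ne0$, then $\eta+X\in\cG$ and $X$ is $D$-mild. A term of
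\eqref{eq:sumedges} therefore vanishes unless $X$ or $X^c$ is mild. The two cases contribute
equally, by symmetry given $(O,\pi)$. Lemma~\ref{lem:charge} gives $\rho\le R$. By
Lemma~\ref{lem:cost}, the event $\cB$ contributes at most
$24R^2\ell^2\cE_q(f)=O(R^{12})\cE_q(f)$ to the expectation in \eqref{eq:sumedges}.

\emph{Step 4: the remainder.} By the same symmetry, $\cB^c$ contributes at most
$4\,\E[f(X)^2|O|\one_{\cB^c}]$. For $j\le L$, Equation~\eqref{eq:Z} and Lemma~\ref{lem:charge} give
\[
 \E(\deg_vX')_j=\sum_{a_1,\dots,a_j\ni v}t_{a_1}\cdots t_{a_j}
 \frac{Z(q+\divg(a_1+\dots+a_j))}{Z(q)}\le(\Delta R^2)^j .
\]
Taking $j=L$ shows that $\Pr(\deg_vX'\ge L+3\Delta R^2)\le3^{-L}$. Now fix $X$ with $f(X)\ne0$.
The cases $j=1,2$ give $\E[|O|^2\mid X]\le(Nn)^2$, and Lemma~\ref{lem:length} gives
$\Pr(\cB^c\mid X)\le N3^{-L}+Nne^{-\Lambda}$. By Cauchy--Schwarz, the contribution of $\cB^c$ is a
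negligible multiple of $\E_{\mu_q}f^2$.

Insert these bounds in \eqref{eq:chain}. Averaging $\cE_q(f)$ over $\eta$ gives the terms of
$\cE_0(f)$ that belong to free edges. Hence $\E_k\cE_q(f)=(k/|E|)\cE_0(f)$, and the claim follows.
\end{proof}

\subsection{Variance}
The variance needs no conditioning, which gives a much smaller constant. The result is a weak
Poincar\'e inequality in the sense of \cite{RW}.

\begin{proposition}\label{prop:variance}
If $|f|\le1$, then $\Var_\mu f\le C_{\rm var}\,\cE_\cG(f)+\delta$, where
$C_{\rm var}=O(L\Lambda^3b^{-3})$ and $\delta$ is negligible.
\end{proposition}

\begin{proof}
Take $q=0$, $D=6\Lambda/b$ and $n=2L$. Then $\rho\le1$ and $\ell=O(L\Lambda^2b^{-2})$. We have
$Db_v\ge\Lambda+4b_v+1$. By Lemma~\ref{lem:coupling} and the Chernoff bound, each of the events
$\{X\text{ is not mild}\}$ and $\{\max_v\deg_vX\ge L\}$ has probability at most $Ne^{-\Lambda}$.
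Lemma~\ref{lem:length} then shows that $\Pr(\cB^c)$ is negligible.

Recolouring every component turns $X$ into $X'$. By \eqref{eq:cube} and Lemma~\ref{lem:cost},
\[
 2\Var_\mu f=\E(f(X)-f(X'))^2
 \le12D\ell\,\cE_0(f)+4Nn\Pr(X\text{ is not mild})+4\Pr(\cB^c).
\]
Finally, $\cE_0(f)-\cE_\cG(f)\le2N\Delta\Pr(\max_v\deg_vX\ge L)$ is negligible.
\end{proof}

\section{From estimated scores to portfolio weights}
\label{sec:weights}

The allocation of \cite{CR} is $w_v=e^{\gamma m_v}/\sum_ue^{\gamma m_u}$ with $\gamma\ge0$. Let
$\widehat w$ be formed in the same way from estimates with $\max_v|\widehat m_v-m_v|\le\eps$. The
numerator and the denominator each change by a factor of at most $e^{\gamma\eps}$, so
\begin{equation}
 e^{-2\gamma\eps}\le\widehat w_v/w_v\le e^{2\gamma\eps}\qquad(v\in V).
 \label{eq:weights}
\end{equation}
The estimated portfolio is long-only and fully invested. Its effective breadth
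$1/\sum_v\widehat w_v^2$ is correct to within a factor $e^{4\gamma\eps}$. The same holds for its
variance when all covariances are nonnegative. One set of score estimates serves every value of
$\gamma$.

\section{Running-time results}
\label{sec:results}

\subsection{Near-linear time at every temperature}
\begin{theorem}\label{thm:linear}
For every graph, every $\beta>0$, and all positive couplings and fields satisfying
\eqref{eq:scales}, a configuration whose law is within total variation distance $\eps$ of $p$ can
be generated in expected time
\[
 O\Bigl(|E|+N\bigl((\Delta+\lambda)/b\bigr)^{17}\Bigr),\qquad \lambda=\log\frac{N\Delta}{b\eps}.
\]
With probability at least $1-\eps$, all $N$ scores can be estimated to additive error $\eps$ in
expected time $O(|E|+\eps^{-2}N((\Delta+\lambda)/b)^{18})$.
\end{theorem}

\begin{proof}
Delete the edges with $t_{uv}<t_*$. This changes $\beta H$ by at most $\eps/8$ everywhere, and
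hence changes $p$ by at most $\eps/4$ in total variation. Start from $\theta=0$ and perform rounds
of length one.

Let $\nu$ be the law of the current at any moment of any round. Put $\varphi=\nu/\mu$ and
$\mathcal H=\E_\nu\log\varphi$. By Lemma~\ref{lem:coupling} and the bound on the birth rates,
$\deg_vA$ and $|A|$ are dominated under $\nu$ by $\Poi(3\Delta)$ and $\Poi(2N\Delta)$. Therefore
\begin{equation}
 \nu\bigl(\max_v\deg_vA\ge L\bigr)\le Ne^{-\Lambda}.
 \label{eq:apriori}
\end{equation}
Next, $Z(0)\le e^{N\Delta}\cI(0)$ and $\omega(A)\ge(t_*/|A|)^{|A|}$, while \eqref{eq:bessel} gives
$\cI(0)\le(1+2|A|/b)^{2|A|}\cI(\divg A)$. Thus
\[
 \log\varphi(A)\le\log\frac1{\mu(A)}\le N\Delta+|A|^2\Bigl(\frac1{t_*}+\frac4b\Bigr).
\]
It follows that $\mathcal H\le e^{O(\lambda)}$. By \eqref{eq:apriori} and Cauchy--Schwarz,
$\E_\nu[\one_{\cG^c}\log\varphi]$ is at most a negligible quantity.

Apply Proposition~\ref{prop:entropy} to $f=\sqrt\varphi\,\one_\cG$. Since $\E_\mu f^2\le1$, we have
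$\E_\nu[\one_\cG\log\varphi]\le\Ent_\mu(f^2)$. By \eqref{eq:apriori}, we also have
$\cE_0(f)\le\cE_\cG(\sqrt\varphi)+N^2\Delta e^{-\Lambda}$. Hence, at all times,
\[
 \mathcal H\le C_{\rm ent}\,\cE_\cG(\sqrt\varphi)+\delta
\]
for a negligible $\delta$. The birth--death process moves only within the finite set $\cG$. Using
$(x-y)(\log x-\log y)\ge4(\sqrt x-\sqrt y)^2$, we obtain
\[
 \frac{d\mathcal H}{d\tau}\le-4\cE_\cG(\sqrt\varphi)\le-\frac4{C_{\rm ent}}(\mathcal H-\delta)
\]
while it runs. Between rounds, the passage from currents to spins and back preserves $\mu$, so it
cannot increase $\mathcal H$. After $O(C_{\rm ent}\lambda)$ rounds we have $\mathcal H\le\eps^2/2$.
By Pinsker's inequality, the final current is within $\eps/2$ of $\mu$, and the final spins are
within $\eps/2$ of their target.

Each round costs $O(NL)$, so the total after preprocessing is $O(NL\lambda R^{15})=O(NR^{17})$. For
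the scores, average $O(\lambda\eps^{-2})$ independent samples of accuracy $\eps/4$, and apply
Hoeffding's inequality with a union bound.
\end{proof}

\subsection{Complete correlation graphs}
\begin{theorem}\label{thm:dense}
Under the same assumptions, a sample within total variation distance $\eps$ of $p$ can be generated
in expected time $\widetilde O(N^2\Delta^2b^{-3})$. With probability at least $1-\eps$, all $N$
scores can be estimated to additive error $\eps$ in expected time
\[
 O(|E|)+\widetilde O\bigl(N\Delta^2b^{-3}(N+\eps^{-2})\bigr).
\]
\end{theorem}

\begin{proof}
Let $P_\tau$ be the birth--death semigroup and let $|f|\le1$. Since
$\frac{d}{d\tau}\Var_\mu P_\tau f=-2\cE_\cG(P_\tau f)$, Proposition~\ref{prop:variance} gives
$\Var_\mu P_\tau f\le e^{-2\tau/C_{\rm var}}+\delta$. Let $\mathsf K$ be a round of length
$C_{\rm var}\Lambda$. It costs $\widetilde O(N\Delta^2b^{-3})$. Conditional expectations do not
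increase variance, so there is a negligible $\delta_1$ with
\begin{equation}
 \Var_p(\mathsf K\psi)\le\delta_1\qquad\text{whenever }|\psi|\le1 .
 \label{eq:K}
\end{equation}
The same bound holds for the law $p_s$ and the round $\mathsf K_s$ with couplings $sJ$, for
$0<s\le1$.

We raise $s$ gradually. Put $U=\beta\sum_{uv}J_{uv}(1-\cos(\theta_u-\theta_v))\in[0,N\Delta]$ and
$Y(s)=\E_{p_0}e^{-sU}$, so that $p_s=e^{-sU}p_0/Y(s)$. The product law $p_0$ is sampled directly.
Its one-site densities decrease in $|\theta_v|$ on $[-\pi,\pi]$. All angles therefore satisfy
$|\theta_v|\le\Delta^{-1/2}$ with probability at least $(\pi\sqrt\Delta)^{-N}$, and in that case
$U\le N$. Thus $-\log Y(1)\le M:=N(1+\log(\pi\sqrt\Delta))$.

The function $-\log Y$ is concave and increasing and vanishes at zero, so its derivative at
$s\le1$ is at most $M/s$. For $s\le s'\le\min\{1,s(1+1/M)\}$, it follows that
\[
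 \E_{p_{s'}}\Bigl(\frac{p_s}{p_{s'}}\Bigr)^2=\frac{Y(2s-s')Y(s')}{Y(s)^2}
 \le\frac{Y(2s-s')}{Y(s)}\le\exp\frac{M(s'-s)}{2s-s'}\le e^2 .
\]
The bound $e^2$ also holds for $s=0$ and $s'=1/(N\Delta)$, because then $p_0/p_{s'}\le e$. By
\eqref{eq:K} and Cauchy--Schwarz, $p_s\mathsf K_{s'}$ is within $e\sqrt{\delta_1}$ of $p_{s'}$ in
total variation. We reach $s=1$ in $O(N\lambda^2)$ rounds, with negligible total error. This proves
the sampling bound, which absorbs the preprocessing since $|E|\le N^2$.

Perform $\lceil8\eps^{-2}\rceil$ further rounds and average $\cos\theta_v$ over them. In
equilibrium, \eqref{eq:K} bounds the covariance between distinct rounds by $\sqrt{\delta_1}$. By
Chebyshev's inequality, the average misses $m_v$ by more than $\eps$ with probability at most
$1/4$, allowing for the negligible errors. Take the median of $O(\lambda)$ independent repetitions
for each $v$, and apply a union bound.
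\end{proof}

For a complete correlation matrix with fixed $\beta$ and fixed field bounds, we have
$\Delta=O(N)$. The cost of all scores is then $\widetilde O(N^4+N^3\eps^{-2})$.

\subsection{Fields of either sign}
\label{sec:signed}
\begin{corollary}\label{cor:signed}
Let the fields be arbitrary real numbers. Choose $b\in(0,1]$, put $\Xi=\sum_v(b-b_v)_+$, and define
$\Delta$ using $\max\{b_v,b\}$ in place of $b_v$. Both theorems hold with their running times
multiplied by $e^{O(\Xi)}$.
\end{corollary}

\begin{proof}
Let $\widetilde p$ be the Gibbs law with scaled fields $\max\{b_v,b\}$. Then $p$ is proportional to
$\chi\widetilde p$, where
\[
 \chi(\theta)=\exp\Bigl[-\sum_v(b-b_v)_+(1+\cos\theta_v)\Bigr]\in[e^{-2\Xi},1].
\]
To sample $p$, sample $\widetilde p$ to accuracy $\eps e^{-2\Xi}/4$ and accept with probability
$\chi$. For the scores, estimate the $\widetilde p$-expectations of $\chi\cos\theta_v$ and of
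$\chi$ to the same accuracy, and divide. The estimators above apply to these bounded observables
without change.
\end{proof}

With $b=1/N$, the cost is polynomial in $N$, $\Delta$ and $1/\eps$ whenever
$\beta\sum_v(-h_v)_+=O(\log N)$.

\section{Discussion}
\label{sec:discussion}

\subsection{Interpretation of the construction}
On a path, linear cost comes from the absence of loops. Here it comes from the fields, which end
the trails of disagreement between two replicas. A trail ends after a number of steps that is
polynomial in $\Delta$, $1/b$ and $\lambda$, however many loops the graph has and whether or not
the spins are ordered. The spin step has a separate purpose. It supplies the bound
\eqref{eq:apriori}, which lets the entropy inequality apply from the first round.

\subsection{Scope and limitations}
The fields reported in \cite{CR} are all positive for the United States, Japan and India, so the
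theorems apply directly to those complete correlation graphs. The United Kingdom and Germany have
some negative fields and are covered by Corollary~\ref{cor:signed}. We do not obtain a polynomial
bound when the total negative field is large, and we do not treat negative couplings. At zero field
our bounds are polynomial but not near-linear, so Miao's almost-linear sampler remains faster
within its temperature range.

The exponent in Theorem~\ref{thm:linear} is large and has not been optimised. The bounds describe
worst-case scaling and are not practical run lengths for thirty assets. They concern the
computation of the portfolio and say nothing about its investment performance.

\section{Conclusion}
\label{sec:conclusion}

For bounded local interaction strength and fields bounded below, the ferromagnetic XY model can be
sampled in near-linear time on any graph and at any temperature. On complete correlation graphs the
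same dynamics gives every equilibrium score within an explicit polynomial bound. Together with
\eqref{eq:weights}, this yields the portfolio of the unsparsified model to any prescribed accuracy.

\appendix
\section{Construction of the spin--current coupling}
\label{app:coupling}

We prove Lemma~\ref{lem:coupling}. The construction combines the Ising embedding \cite{Wolff}, the
Edwards--Sokal and even-subgraph couplings \cite{ES,GJ}, and the path representation of $O(N)$
models \cite{LT}. A related spin-recovery map is used in \cite{Miao}.

Let $S_v=(S_v^1,S_v^2)=(\cos\theta_v,\sin\theta_v)$. Add a ghost vertex $0$ with $S_0=(1,0)$, and
set $K_{0v}=b_v$ and $K_{uv}=2t_{uv}$. The Gibbs weight is
$\prod_{uv}\exp(K_{uv}S_u\cdot S_v)$ on the enlarged graph.

\subsection{From spins to currents}
\begin{enumerate}
\item For $k=1,2$, place $\Poi(2K_{uv}(S_u^kS_v^k)_+)$ bonds of type $k$ on each edge.
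\item For each type, retain a uniformly random subset of the bonds that has even degree at every
vertex.
\item At each $v\in V$, pair the retained bonds of each type uniformly. This forms closed strands,
and open strands with both ends at the ghost.
\item Orient each strand uniformly, and discard the types, the pairings and the ghost arrows. The
result is $A$.
\end{enumerate}
Since $\sum_k|S_u^kS_v^k|\le1$, Step 1 places at most a $\Poi(2K_{uv})$ number of bonds on each
edge. The oriented strands are balanced at $v$, so $|(\divg A)_v|$ is at most the number of bonds
between $v$ and the ghost. The three dominations follow.

Suppose that $\theta\sim p$. Fix a type $k$ and put $y_{uv}=K_{uv}|S_u^kS_v^k|$. After Step 1, an
edge with $M$ bonds has joint weight $e^{-y}(2y)^M/M!$, subject to the signs of $S^k$ being
constant on clusters of bonds. If there are $c$ clusters, summing over the signs gives $2^{c-1}$.
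The number of even subsets is $2^{\sum M-(N+1)+c}$. After Step 2, the retained counts $B$ and the
total counts $M$ therefore have weight proportional to
\begin{equation}
 \one\{B\text{ is even}\}\prod_{uv}\frac{y^B}{B!}\cdot\frac{e^{-y}y^{M-B}}{(M-B)!}.
 \label{eq:sprinkle}
\end{equation}

Sum over $M$. Let the retained degrees at $v$ be $2j_v^1$ and $2j_v^2$, and put
$j_v=j_v^1+j_v^2$. Integration over the angle gives
\begin{equation}
 \int_0^{2\pi}\cos^{2j_v^1}\theta\,\sin^{2j_v^2}\theta\,\frac{d\theta}{2\pi}
 =\frac{(2j_v^1-1)!!\,(2j_v^2-1)!!}{2^{j_v}j_v!}.
 \label{eq:beta}
\end{equation}
Step 3 cancels the double factorials. Now let $B$ count the retained bonds of both types, and label
parallel bonds. A configuration of typed strands has weight
$\prod_{uv}(K_{uv}^B/B!)\prod_{v\in V}(2^{j_v}j_v!)^{-1}$.

Open strands have type 1, while closed strands may have either type. Forgetting the types and
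orienting the strands therefore multiplies the weight by $2^{-o}$, where $o$ is the number of open
strands. Since $\sum B=\sum_vj_v+o$, the weight becomes
$\prod_{uv}((K_{uv}/2)^B/B!)\prod_v1/j_v!$. A balanced orientation has $j_v!$ pairings at $v$.
Summing over these leaves the weight $\omega$ on balanced currents of the enlarged graph, with
$t_{0v}=b_v/2$. With $d=(\divg A)_v$, the ghost arrows at $v$ contribute
\begin{equation}
 \sum_{i\ge0}\frac{(b_v/2)^{2i+|d|}}{i!\,(i+|d|)!}=I_d(b_v).
 \label{eq:ghost}
\end{equation}
Hence $A\sim\mu$.

\subsection{From currents to spins}
The weights above identify each conditional law in the reverse direction.
\begin{enumerate}
\item Draw the ghost arrows at each vertex in proportion to the terms of \eqref{eq:ghost}.
\item Pair incoming with outgoing arrows uniformly at each $v\in V$, and forget the orientations.
Give open strands type 1, and give closed strands independent uniform types.
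\item Draw $\cos^2\theta_v\sim\operatorname{Beta}(j_v^1+\frac12,j_v^2+\frac12)$, in accordance
with \eqref{eq:beta}.
\item For each type, add $\Poi(y_{uv})$ bonds as in \eqref{eq:sprinkle}. Give the clusters
independent uniform signs, keeping the ghost cluster positive.
\end{enumerate}

In both directions, the Poisson bonds are generated by thinning a process of total intensity
$O(N\Delta)$, with edges drawn from an alias table. A uniform even subset is obtained by tossing
fair coins outside a spanning forest and correcting the parities along the forest. In
\eqref{eq:ghost} we have $\E[i(i+|d|)]=b_v^2/4$, so sequential inversion takes expected time
$O(1+b_v)$. All other operations are linear in the numbers of vertices and bonds. This gives the
stated costs. \qed

\end{document}
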